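\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\hp}{\widehat{\phi}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cI}{{\cal I}}
\newcommand{\Rp}{{\mathbb R}_{\ge0}}

\title{\Large Sharp conditions on a balanced potential for condensation\\ in the Boltzmann equation for Bose-Einstein particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
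\maketitle

\begin{abstract}
We consider isotropic measure-valued solutions of the spatially homogeneous Boltzmann equation for Bose-Einstein particles, for potentials with $\hp(0)=0$. When $\hp(r)\approx r^\eta$, condensation in finite time is known to occur for $\eta<1$ and not for $\eta\ge1$. We show that $\eta=1$ hides two different thresholds, and we determine both for transforms that are concave or convex near $0$ and Lipschitz elsewhere. No solution creates a condensate if and only if $\hp(r)=O(r)$. Mass at sufficiently low energy always condenses if and only if $\int_0 r\log\log(1/r)\,\hp(r)^{-2}\dd r<\infty$. We also prove that bounded data remain bounded whenever $\int_0 r\,\hp(r)^{-2}\dd r=\infty$, which was known for $\eta\ge3/2$. In particular, for $\hp(r)=r|\log r|^\alpha$ near $0$, bounded data can condense if and only if $\alpha>1/2$.
\end{abstract}

\section{Introduction}

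A dilute, spatially homogeneous gas of bosons with number density $f({\bf v},t)\ge0$ is modelled by
\begin{equation}\label{eq}
\partial_tf=\int_{{\mathbb R}^3\times{\mathbb S}^2}B({\bf v}-{\bf v}_*,\omega)\big(f'f_*'(1+f)(1+f_*)-ff_*(1+f')(1+f_*')\big)\dd\omega\dd{\bf v}_*,
\end{equation}
where $f_*,f',f_*'$ are the values of $f$ at ${\bf v}_*$, ${\bf v}'={\bf v}-(({\bf v}-{\bf v}_*)\cdot\omega)\omega$ and ${\bf v}_*'={\bf v}+{\bf v}_*-{\bf v}'$. The kernel is
\begin{equation}\label{B}
B=\frac{|({\bf v}-{\bf v}_*)\cdot\omega|}{(4\pi)^2}\,\Phi(|{\bf v}-{\bf v}'|,|{\bf v}-{\bf v}_*'|),\qquad 0\le\Phi\in C_b(\Rp^2)\ \text{symmetric},
\end{equation}
and we put $b=\sup\Phi$. For a real radial potential with Fourier transform $\hp$, the weak-coupling limit \cite{BCEP} gives
\begin{equation}\label{Phi}
\Phi(r,\rho)=\big(\hp(r)+\hp(\rho)\big)^2,\qquad \hp\in C_b(\Rp).
\end{equation}
Constant $\hp$ gives the hard sphere model, whose solutions can condense in finite time \cite{EV,Lu13}. Extending the terminology of Cai \cite{Cai}, we call the potential balanced if $\hp(0)=0$. We ask how fast $\hp$ has to vanish in order to prevent condensation.

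We first fix the notation. An isotropic state is a measure $F\ge0$ on $\Rp$ in the variable $x=|{\bf v}|^2/2$. It is called regular if ${\rm d}F=f(x)\sqrt x\dd x$, and its condensate is $F(\{0\})$. Let $M_p(F)=\int x^p\dd F$, with $0^p=\infty$ for $p<0$. The mass $N=M_0$ and the energy $E=M_1$ are always assumed finite and positive. We write $\|\mu\|_1=\int(1+x)\dd|\mu|$ and $\|\mu\|_1^\circ=\int x\dd|\mu|$. With $x_*=(y+z-x)_+$ and $\Psi(u,v)=\Phi(\sqrt{2u},\sqrt{2v})$, set
\[
\cK[\vp]=W(x,y,z)\big(\vp(x)+\vp(x_*)-\vp(y)-\vp(z)\big),\qquad \cJ[\vp](y,z)=\frac12\int_0^{y+z}\cK[\vp]\sqrt x\dd x,
\]
where, for $x_*xyz>0$,
\begin{gather}
W(x,y,z)=\frac1{4\pi\sqrt{xyz}}\int_{|\sqrt x-\sqrt y|\vee|\sqrt{x_*}-\sqrt z|}^{(\sqrt x+\sqrt y)\wedge(\sqrt{x_*}+\sqrt z)}\!\dd s\int_0^{2\pi}\Psi(s^2,Y_*^2)\dd\theta,\label{W}\\
Y_*=\big|\sqrt{z-u}+e^{{\rm i}\theta}\sqrt{x-u}\,\big|,\qquad u=(x-y+s^2)^2/(4s^2).\notag
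\end{gather}
Further, $W(0,y,z)=\Psi(y,z)/\sqrt{yz}$ for $y,z>0$, and $W(x,0,z)=W(x,z,0)=\Psi(x,z-x)/\sqrt{xz}$ for $z>x>0$. In the remaining cases $W=0$.

\begin{definition}
A conservative measure-valued isotropic solution of \eqref{eq}, or briefly a solution, is a family $(F_t)_{t\ge0}$ with constant mass and energy such that for each $\vp\in C_b^{1,1}(\Rp)$ the function $t\mapsto\int\vp\dd F_t$ is $C^1$ and
\[
\frac{\rm d}{{\rm d}t}\int\vp\dd F_t=\int\cJ[\vp]\dd^2F_t+\int\cK[\vp]\dd^3F_t.
\]
\end{definition}

We take the following facts from \cite{Lu04,CL19,CL26}. Every initial datum has a solution. The function $\cK[\vp]$ is bounded, and $W(x,y,z)=W(x,z,y)$. The $s$-interval in \eqref{W} has length $2\min\{\sqrt x,\sqrt{x_*},\sqrt y,\sqrt z\}$, and $u\le x\wedge z$ on it. The Bose-Einstein distribution $F_{\rm be}$ with mass $N$ and energy $E$ has a condensate exactly when the kinetic temperature is subcritical, $\overline T<\overline T_c$.

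The closest earlier results are collected in the next theorem.

\begin{theorem}[\cite{Cai,CL26,LL}]\label{known}
{\rm(a) (Cai \cite{Cai}.)} In \eqref{Phi} let $0\le\hp(r)\le b_0r^\eta/(1+r^\eta)$ with $\eta\ge1$, and let $\hp(ar)\le k(a)\hp(r)$ for $1<a\le\sqrt2$, where $k\in C^1$ and $k(1)=1$. Then there is $c=c(\Phi)$ such that every solution satisfies
\begin{equation}\label{exp}
F_t(\{0\})\le e^{cN^2t}F_0(\{0\}),\qquad t\ge0.
\end{equation}
If $\eta\ge3/2$, finiteness of $M_{-1/2}$ and boundedness of $f$ are propagated.

{\rm(b) (Cai and Lu \cite{CL26}.)} An estimate \eqref{exp} also holds if $\Phi\in C_b^2$ and $\Phi\le1\wedge(r^2+\rho^2)^\eta$ with $\eta\ge1$.

{\rm(c) (Luo and Liu \cite{LL}.)} Let $\Phi$ be non-decreasing in each variable, with $b_0(1\wedge(r^2+\rho^2)^\eta)\le\Phi\le1$ and $0\le\eta<1$. If $\overline T<\overline T_c$ and $\|F_t-F_{\rm be}\|_1^\circ\to0$, then $F_t$ condenses in finite time and $\|F_t-F_{\rm be}\|_1\to0$.
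\end{theorem}

Part (c) extends \cite{CL19}, where $\eta<1/4$, and a power threshold for a related wave kinetic equation is found in \cite{LL2}. These results locate the threshold only on the scale of powers. They do not say whether $\hp(r)=O(r)$ is necessary in (a), or whether $f$ can blow up when $1\le\eta<3/2$. For the coagulation equation, logarithmic corrections to the critical homogeneity are known to matter \cite{Fo}.

We measure the strength of a kernel down to the energy $R>0$ by
\[
\Lambda(R)=\sup\Big\{\frac{\Psi(u,v')-\Psi(u,v)}{\sqrt{yz}}:\ R\le y\le z,\ \ 0\le u\le y,\ \ 0\le v\le v'\le z,\ \ v'-v\le y\Big\}.
\]
This function is finite and non-increasing. Let $\Lambda_0=\Lambda(0+)\le\infty$. The two exact thresholds will be proved in the following class.

\begin{assumption}\label{ass}
$\Phi$ is given by \eqref{Phi} with $\hp(0)=0$. For some $r_0>0$, the function $\hp$ is concave or convex on $[0,r_0]$ and Lipschitz on $[r_0/2,\infty)$.
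\end{assumption}

\noindent{\bf Main Results.} The first theorem does not use Assumption \ref{ass}.

\begin{theorem}\label{thA}
Let $B$ be given by \eqref{B} with $\Phi(0,0)=0$.

{\rm(I)} If $\Lambda_0<\infty$, every solution satisfies \eqref{exp} with $c=24\Lambda_0$, and
\[
M_{-1/2}(F_t)\le e^{24\Lambda_0N^2t}\big(M_{-1/2}(F_0)+3bN^2t\big).
\]

{\rm(II)} Conversely, let \eqref{Phi} hold with $\hp$ non-decreasing. If \eqref{exp} holds for all solutions with some $c\ge0$, then $\Lambda_0\le23c$.

{\rm(III)} Suppose only that
\begin{equation}\label{osg}
\int_0^1\frac{{\rm d}R}{R\,(1+\Lambda(R))}=\infty .
\end{equation}
For every solution with $M_{-1/2}(F_0)<\infty$, the moment $M_{-1/2}(F_t)$ is bounded on bounded time intervals, so that $F_t(\{0\})\equiv0$. If in addition $F_0$ is regular, then so is $F_t$, and
\[
1+\|f(t)\|_{L^\infty}\le(1+\|f_0\|_{L^\infty})\exp\Big(2b\int_0^tM_{-1/2}(F_\tau)^2\dd\tau\Big).
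\]
\end{theorem}

\begin{theorem}\label{thB}
Let Assumption \ref{ass} hold.

{\rm(I)} If $\hp(r)=O(r)$ as $r\to0$, every solution satisfies \eqref{exp}.

{\rm(II)} Otherwise, for all $N,E>0$ there is a regular $F_0$ with mass $N$ and energy $E$ such that every solution starting from $F_0$ has $F_t(\{0\})>0$ for all $t>0$.
\end{theorem}

\begin{theorem}\label{thC}
Let Assumption \ref{ass} hold, suppose that $\hp(r)$ is not $O(r)$, and for a small $r_1>0$ put
\[
\cI=\int_0^{r_1}\frac{r\log\log(1/r)}{\hp(r)^2}\dd r .
\]

{\rm(I)} Let $\cI<\infty$. For all $N,E,\tau,\gamma>0$ there is $\ep>0$ such that every solution with mass $N$ and energy $E$ satisfies
\begin{equation}\label{univ}
F_{t+\tau}(\{0\})\ge e^{-c_0\tau}F_t([0,\ep])-\gamma,\qquad t\ge0,
\end{equation}
where $c_0=c_0(\hp,N,E)$. Consequently $\|F_t-F_{\rm be}\|_1^\circ\to0$ implies $\|F_t-F_{\rm be}\|_1\to0$. If also $\hp$ is non-decreasing and $\hp\le1/2$, every initial datum has a solution with this property, and this solution condenses in finite time when $\overline T<\overline T_c$.

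{\rm(II)} Let $\cI=\infty$. For all $N,E>0$ there is a regular $F_0$ with mass $N$ and energy $E$ such that every solution starting from $F_0$ has $F_t(\{0\})=0$ for all $t\ge0$.
\end{theorem}

\begin{remark}\label{rem}
In the case \eqref{Phi} put $q(x)=\hp(\sqrt{2x})^2$ and
\[
\Lambda^*=\sup_{0<y\le z}\frac{q(z)-q(z-y)}{\sqrt{yz}}.
\]
Then $q(z)\le\Lambda^*z$, and expanding the square in \eqref{Phi} gives $\Lambda^*\le\Lambda_0\le5\Lambda^*$. The hypotheses of Theorem \ref{known}(a) give $q(z)-q(z-y)\le Cy$: use the dilation condition for $y\le z/2$ and $q(z)\le Cz$ otherwise. Those of Theorem \ref{known}(b) give $|\partial_\rho\Phi|\le C(r+\rho)$. So Theorem \ref{thA}(I) covers both cases, and it lowers the exponent $3/2$ to $1$. It also covers every bounded Lipschitz $\hp$ with $\hp(0)=0$, of any sign.

By part (II), the constant in \eqref{exp} cannot be controlled by the size of $\Phi$ alone. In particular, in (b) it has to depend on the derivatives of $\Phi$, although the arXiv version of \cite{CL26} displays a numerical constant.
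\end{remark}

\begin{remark}
In the setting of Theorem \ref{thC}, condition \eqref{osg} holds if $\int_0^{r_1}r\,\hp(r)^{-2}\dd r=\infty$; see \eqref{mod}. For $\hp(r)=r|\log r|^\alpha$ near $0$ we therefore have three regimes.
\begin{itemize}
\item If $\alpha\le0$, no solution creates a condensate.
\item If $0<\alpha\le1/2$, bounded data stay bounded on bounded time intervals, but some regular data condense instantly.
\item If $\alpha>1/2$, then \eqref{univ} holds, so some bounded data condense in arbitrarily short time.
\end{itemize}
For bounded data one narrow range remains undecided, namely $\int_0^{r_1}r\,\hp^{-2}\dd r<\infty=\cI$. There the datum that we construct for Theorem \ref{thC}(II) is unbounded.
\end{remark}

Section 2 contains the proof of Theorem \ref{thA}, and Section 3 that of Theorem \ref{thC}(I). In Section 4 we compare the growth rates of several local masses and deduce Theorem \ref{thC}(II). Theorem \ref{thB} is proved in Section 5.

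\section{Absence of condensation and bounds for the negative moment}

We symmetrize the cubic term as in \cite{EV,Lu13,CL19}. From now on, in cubic integrals $x\le y\le z$ denote the three variables arranged in increasing order, and
\[
h=y-x,\qquad\delta=z-y.
\]
If $T(u;v,w)$ is symmetric in $v,w$, then
\begin{equation}\label{sym}
\int T\dd^3F=\frac13\int\big[T(x;y,z)+T(y;x,z)+T(z;x,y)\big]\dd^3F.
\end{equation}
Pointwise bounds will be integrated by reading \eqref{sym} from right to left. If $T\ge0$, each of the three terms contributes at most $\int T\dd^3F$. If $T\ne0$ forces $u<v\wedge w$, or forces $u>v\vee w$, only one term is present, and it contributes exactly $\int T\dd^3F$.

By \eqref{sym}, $\int\cK[\vp]\dd^3F=\frac13\int\cS\dd^3F$ with $\cS=W_1\Delta_1+W_2\Delta_2+W_3\Delta_3$, where
\begin{align*}
W_1&=W(x,y,z),&\Delta_1&=\vp(x)+\vp(z+h)-\vp(y)-\vp(z),\\
W_2&=W(y,x,z),&\Delta_2&=\vp(y)+\vp(z-h)-\vp(x)-\vp(z),\\
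W_3&=W(z,y,x),&\Delta_3&=\vp(z)+\vp(x-\delta)-\vp(x)-\vp(y).
\end{align*}
The third term is absent unless $\delta<x$, and then $z\le2y$. Since $\cS=0$ for $y=0$, we assume $y>0$. Regrouping gives
\begin{equation}\label{S1}
\cS=(W_1-W_2)(\vp(x)-\vp(y))+W_1(\vp(z+h)-\vp(z))+W_2(\vp(z-h)-\vp(z))+W_3\Delta_3 .
\end{equation}
Note that $z-h=x+\delta$. If $\vp=0$ on $[y,\infty)$, this becomes
\begin{equation}\label{S2}
\cS=W_1\vp(x)+W_2(\vp(x+\delta)-\vp(x))+W_3(\vp(x-\delta)-\vp(x)).
\end{equation}
If $\vp\ge0$ is convex and non-increasing, then $\Delta_1+\Delta_2\ge0$ and $\Delta_3\ge0$, so that
\begin{equation}\label{S3}
\cS\ge(W_1-W_2)(-\Delta_2),\qquad 0\le-\Delta_2\le\vp(x).
\end{equation}

For $\vp\ge0$ split $\cJ=\cJ^+-\cJ^-$, where $\cJ^+$ contains $\vp(x)+\vp(x_*)$. In these integrals $W\sqrt x\le b/\sqrt{y\vee z}$. Hence
\begin{equation}\label{J}
\cJ^+[\vp]\le\frac b{\sqrt{y\vee z}}\int_0^{y+z}\vp\dd x,\qquad \int\cJ^-[\vp]\dd^2F\le2b(N+\sqrt{NE})\int\vp\dd F,
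\end{equation}
the second inequality for $\vp$ supported in $[0,1]$. We work with the local masses
\[
m_\ep(t)=\int(1-x/\ep)_+^2\dd F_t,\qquad P_\ep(t)=\int(1+x/\ep)^{-1/2}\dd F_t,
\]
both of which are used in \cite{Cai}. We have $m_\ep\le P_\ep$, and both decrease to $F_t(\{0\})$ as $\ep\downarrow0$.

\begin{lemma}\label{geo}
Let $\iota=\sqrt{1-\delta/x}$ if $\delta<x$, and $\iota=0$ otherwise. Then
\[
W_1=\frac{\langle\Psi(s^2,Y^2)\rangle}{\sqrt{yz}},\qquad W_2=\frac{\langle\Psi(s^2,Y_\sharp^2)\rangle}{\sqrt{yz}},\qquad W_3=\iota\,\frac{\langle\Psi(\tilde s^2,\tilde Y^2)\rangle}{\sqrt{yz}}.
\]
The brackets are averages with respect to probability measures, the same one for $W_1$ and $W_2$. The variables are nonnegative and satisfy
\[
|s-\sqrt y|,\ |Y-\sqrt z|,\ |\tilde Y-\sqrt z|\le\sqrt x,\qquad \tilde s,\ |Y_\sharp-\sqrt\delta|\le2\sqrt x,\qquad 0\le Y-Y_\sharp\le y/\sqrt z .
\]
(When $x=\delta=0$ we redefine $W_2$ by this formula. This is harmless because then $\Delta_2=0$.)
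\end{lemma}

\begin{proof}
For $x=0$ take $s=\sqrt y$, $Y=\sqrt z$, $Y_\sharp=\sqrt\delta$. Let $x>0$. For $W_1$ and for $W_2$ the $s$-interval lies in $[\sqrt y-\sqrt x,\sqrt y+\sqrt x]$ and has length $2\sqrt x$, so it equals this interval. Exchanging $x$ and $y$ in \eqref{W} replaces $u$ by $u+h$. With $o=x-u\in[0,x]$ we get
\[
Y=\big|\sqrt{z-x+o}+e^{{\rm i}\theta}\sqrt o\big|,\qquad Y_\sharp=\big|\sqrt{z-y+o}+e^{{\rm i}\theta}\sqrt o\big|.
\]
The bounds on $|Y-\sqrt z|$ and $|Y_\sharp-\sqrt\delta|$ follow. The map $p\mapsto|p+e^{{\rm i}\theta}\sqrt o|$ is non-decreasing and $1$-Lipschitz for $p\ge\sqrt o$. Thus $Y=Y_\sharp$ if $h=0$, and otherwise $0\le Y-Y_\sharp\le h/\sqrt{z-x}\le y/\sqrt z$. For $W_3$ the interval has length $2\sqrt{x-\delta}$ and upper end at most $\sqrt{x-\delta}+\sqrt x$, and $\tilde Y$ has the same form as $Y$.
\end{proof}

\begin{lemma}\label{up}
For $\vp(x)=(1+x/\ep)^{-1/2}$ we have
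\begin{gather}
0\le\vp(x)-\vp(y)\le\frac{y\,\vp(x)}{y+\ep},\qquad \vp(z-h)-\vp(z)\le\frac{y\,\vp(x+\delta)}{z+\ep},\qquad \iota\Delta_3\le\frac{\delta\wedge x}{x+\ep}\,\vp(x).\label{el}
\end{gather}
If $\Phi(0,0)=0$, then for every $R>0$,
\[
\cS\le24\Lambda(R)\,\ell(y)\ell(z)\,\vp(x),\qquad \ell(y)=1+\sqrt{R/(y+\ep)}.
\]
\end{lemma}

\begin{proof}
For $u\le v$ we have $\vp(u)-\vp(v)\le\frac{v-u}{v+\ep}\vp(u)$. This gives \eqref{el}, since $\Delta_3\le\vp(x-\delta)-\vp(x)$, and $\iota\vp(x-\delta)\le\vp(x)$ because $\sqrt x\,\vp(x)$ increases.

Write $\Lambda=\Lambda(R)$, $\bar y=y\vee R$ and $\bar z=z\vee R$. For $u,v\le4z$, the symmetry of $\Psi$ gives
\[
\Psi(u,v)=[\Psi(u,v)-\Psi(u,0)]+[\Psi(0,u)-\Psi(0,0)]\le8\Lambda\bar z.
\]
In Lemma \ref{geo} we have $s^2\le4y$, $Y^2\le4z$ and $0\le Y^2-Y_\sharp^2\le4y$. Therefore
\[
W_1-W_2\le\frac{4\Lambda\sqrt{\bar y\bar z}}{\sqrt{yz}},\qquad W_2\le\frac{8\Lambda\bar z}{\sqrt{yz}},\qquad W_3\le\iota\,\frac{12\Lambda\sqrt{\bar y\bar z}}{\sqrt{yz}},
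\]
where $z\le2y$ was used for $W_3$. Now use \eqref{el} together with
\[
\frac x{x+\ep}\le\frac y{y+\ep}\le\Big(\frac{yz}{(y+\ep)(z+\ep)}\Big)^{1/2},\qquad \frac{\bar y}{y+\ep}\le\ell(y)^2,\qquad \ell(z)\le\ell(y).
\]
The four terms of \eqref{S1} are then at most $4$, $0$, $8$ and $12$ times $\Lambda\ell(y)\ell(z)\vp(x)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thA}]
Let $Z=P_\ep/\sqrt\ep$, which increases to $M_{-1/2}(F_t)$ as $\ep\downarrow0$. By \eqref{J} and Lemma \ref{up},
\begin{equation}\label{Z}
Z'\le3bN^2+24\Lambda(R)(N+\sqrt R\,Z)^2Z\qquad\text{for all }R>0.
\end{equation}

(I) Letting $R\to0$ and integrating, we get $Z(t)\le e^{24\Lambda_0N^2t}(Z(0)+3bN^2t)$. The limit $\ep\to0$ gives the moment bound. If we first multiply by $\sqrt\ep$, it gives \eqref{exp}.

(II) Fix $0<y_0\le z_0$ and suppose $0<\beta<(q(z_0)-q(z_0-y_0))/\sqrt{y_0z_0}$. Let $F_0$ be the sum of point masses $N/3$ at $0$, $y_0$ and $z_0$, and let $\vp=(1-x/\ep)_+^2$. By monotonicity and Lemma \ref{geo},
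\[
W_1-W_2\ge\langle q(Y^2)-q(Y_\sharp^2)\rangle/\sqrt{yz}\ge0,
\]
and $W_1-W_2$ exceeds some $\beta'>\beta$ near $(0,y_0,z_0)$. By \eqref{S3}, $\cS\ge0$ everywhere. By \eqref{S2}, $\cS\ge(W_1-W_2)\vp(x)$ for $y\ge\ep$. Since $F_t$ is weakly continuous, for all small $t$ and $\ep$ we have
\[
m_\ep'\ge\big(\tfrac29\beta N^2-2b(1+\sqrt{z_0})N\big)m_\ep .
\]
Integrate, let $\ep\to0$, compare with \eqref{exp} and let $N\to\infty$. This gives $\beta\le9c/2$. Hence $\Lambda_0\le5\Lambda^*\le23c$ by Remark \ref{rem}.

(III) Take $R=N^2/Z^2$ in \eqref{Z}. Then $Z'\le C(1+\Lambda(N^2/Z^2))Z$ whenever $Z\ge1$, and $Z(0)\le M_{-1/2}(F_0)$. By \eqref{osg} and Osgood's lemma, $Z$ is locally bounded uniformly in $\ep$. So $M(t)=M_{-1/2}(F_t)$ is locally bounded.

The remaining argument is a variant of one in \cite{Lu14,Cai}. Fix $\gamma>0$ and let $V(t)$ be the supremum of $\int_Ux^{-1/2}\dd F_t$ over open sets $U\subset(0,\infty)$ with $|U|<\gamma$. Take $\vp=\zeta/\sqrt x$ with $\zeta\in C_c^2(U)$, $0\le\zeta\le1$. For positive, not necessarily ordered, arguments,
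\[
\cK[\vp]\le b\,\frac{{\bf1}_U(x)+{\bf1}_U(y+z-x)}{\sqrt{xyz}},\qquad \cJ[\vp]\le\frac{b\gamma}{\sqrt{yz}}.
\]
Integrate first in $x$ and let $\zeta\uparrow{\bf1}_U$. We obtain $V(t)\le V(0)+b\int_0^tM^2(\gamma+2V)\dd\tau$, and so
\[
V(t)+\gamma\le(V(0)+\gamma)\exp\Big(2b\int_0^tM^2\dd\tau\Big).
\]
As $\gamma$ is arbitrary, this gives both the regularity and the $L^\infty$ bound.
\end{proof}

\section{Condensation in finite time and strong convergence}

From now on Assumption \ref{ass} holds and $\hp(r)$ is not $O(r)$. Replacing $\hp$ by $-\hp$ if necessary, we can choose $\ep_0\in(0,1)$ such that $\psi(s)=\hp(\sqrt2s)$ is concave and increasing on $[0,2\sqrt{\ep_0}]$. Positive constants $c,C$ may depend on $\hp,N,E$. Put
\[
\ld(x)=\psi(\sqrt x)^2/x\quad(0<x\le\ep_0),\qquad \ld(x)=\ld(\ep_0)\quad(x>\ep_0).
\]
Then $\ld$ is non-increasing, $x\ld(x)$ is non-decreasing, and $\ld(0+)=\infty$. Concavity near $0$ and the Lipschitz condition give
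\begin{equation}\label{mod}
|\psi'(s)|\le C\sqrt{\ld(s^2)}\ \ \text{a.e.},\qquad |\psi(s)-\psi(s')|\le C\sqrt{x\ld(x)}\ \ \text{if }|s-s'|\le4\sqrt x .
\end{equation}
In particular $1+\Lambda\le C\ld$. For $j\ge0$ define
\[
\ep_j=100^{-j}\ep_0,\quad I_j=(\ep_{j+1},\ep_j],\quad \rho_j=F_t(I_j),\quad \ld_j=\ld(\ep_j),\quad a_j=1/\ld_j,
\]
and write $m_j,P_j$ for $m_{\ep_j},P_{\ep_j}$. We have $a_j/100\le a_{j+1}\le a_j$. Hence $\cI<\infty$ if and only if $\sum a_k\log k<\infty$, and $\sum a_k=\infty$ implies \eqref{osg}.

Call $j$ \emph{steep} if $\ld_{j+2}\le2\ld_{j+1}$, and \emph{flat} otherwise. For flat $j$ we have $a_{j+2}<a_{j+1}/2$, so that
\begin{equation}\label{flat}
a_j\le200(a_{j+1}-a_{j+2})\quad(j\text{ flat}),\qquad \sum_{j\ge n,\ j\text{ flat}}a_j^p\le C_p\,a_n^p\quad(p>0).
\end{equation}

\begin{lemma}\label{ker}
We have $W_1\ge W_2$ if $z\le\ep_0$, and in general
\begin{equation}\label{K1}
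W_1,W_2\le C\ld(z)\sqrt{z/y},\qquad |W_1-W_2|\le C\ld(z)\sqrt{y/z},\qquad W_3\le C\iota\ld(z).
\end{equation}
In particular $W_1-W_2\ge-C$. Let $W_1^0,W_2^0$ be the values at $x=0$. If $x\le\ep\le y$, then
\begin{equation}\label{K2}
|W_1-W_1^0|+|W_2-W_2^0|+|W_3-\iota W_2^0|\le C\ld(\ep)\sqrt{\ep/y}.
\end{equation}
\end{lemma}

\begin{proof}
Use Lemma \ref{geo} with $\Psi(s^2,Y^2)=(\psi(s)+\psi(Y))^2$. All arguments of $\psi$ are at most $2\sqrt z$. This gives the first claim, and it bounds all values of $|\psi|$ by $C\sqrt{z\ld(z)}$. So \eqref{K1} follows, except for the middle bound when $z>4y$. In that case $Y_\sharp\ge\sqrt z/4$, and \eqref{mod} gives $|\psi(Y)-\psi(Y_\sharp)|\le Cy\sqrt{\ld(z)/z}$, which suffices.

In \eqref{K2}, corresponding arguments of $\psi$ differ by at most $2\sqrt\ep$. For $W_3$, where $\delta<x$, we compare $(\tilde s,\tilde Y)$ with $(\sqrt\delta,\sqrt y)$. By \eqref{mod} each difference is at most $C\sqrt{\ep\ld(\ep)}\sqrt{z\ld(z)}/\sqrt{yz}$.
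\end{proof}

The next lemma says that a steep shell amplifies the mass at \emph{all} lower scales, not only at the neighbouring one.

\begin{lemma}\label{low}
There is $c_0>0$ such that, for $0<\ep\le\ep_0$ and $k\ge2$,
\begin{align}
m_\ep'&\ge-c_0m_\ep+c\,\ep^{3/2}(m_{\ep_0}-4m_\ep)_+^2,\label{seed}\\
m_k'&\ge m_k\Big(-c_0+c\,\ld_{k-2}\rho_{k-2}^2+c\sum_{j\le k-2,\ j\text{ steep}}\ld_j\rho_j^2\Big).\label{diss}
\end{align}
In particular $e^{c_0t}m_\ep(t)$ and $e^{c_0t}F_t(\{0\})$ are non-decreasing.
\end{lemma}

\begin{proof}
Let $\vp=(1-x/\ep)_+^2$. By \eqref{S3} and Lemma \ref{ker}, $\cS\ge-C\vp(x)$. Together with \eqref{J} this accounts for the term $-c_0m_\ep$. If $x\le\ep/8$ and $\ep/2\le y\le z\le\ep_0$, then $Y\ge\sqrt z/2$, so $W_1\ge\ld_0/4$. Thus $\cJ^+[\vp]\ge c\,\ep^{3/2}$ on $[\ep/2,\ep_0]^2$. Since $F_t([\ep/2,\ep_0])\ge m_{\ep_0}-4m_\ep$, we get \eqref{seed}.

Now let $\ep=\ep_k$, $j\le k-2$, $x<\ep$, $y,z\in I_j$ and $\delta\le\ep_{j+2}/4$. Cutting $I_j$ into equal pieces and using the Cauchy-Schwarz inequality, we see that such pairs have measure at least $c\rho_j^2$. So it suffices to prove $\cS\ge c\ld_j\vp(x)$ when $j$ is steep or $j=k-2$. By concavity,
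\[
\psi(Y)^2,\ \psi(\tilde Y)^2\ge0.81\,\ep_{j+1}\ld_{j+1},\qquad \psi(Y_\sharp)^2\le9\,\ep_{j+2}\ld_{j+2}.
\]
If $j$ is steep, the last quantity is at most $0.18\,\ep_{j+1}\ld_{j+1}$. Then $W_1-W_2\ge c\ld_j$, and \eqref{S2} gives the claim. If $j=k-2$, then \eqref{S2} and $W_1\ge W_2$ give
\[
\cS\ge W_1\vp(x+\delta)+W_3(\vp(x-\delta)-\vp(x)),\qquad W_1\ge c\ld_j,\quad W_3\ge c\iota\ld_j.
\]
For $x\le\ep/2$ use $\vp(x+\delta)\ge\vp(x)/4$. For $x>\ep/2$ use $\iota^2\ge1/2$ and $\vp(x+\delta)+\vp(x-\delta)-\vp(x)\ge\vp(x)$.
\end{proof}

Luo and Liu \cite{LL} add up logarithms of local masses with fixed weights and apply the Cauchy-Schwarz inequality over the shells. The next proof has the same outline. To reach the exact threshold we use the nonlocal sum in \eqref{diss}, and we optimize the weights at each time.

\begin{proof}[\bf Proof of Theorem \ref{thC}(I)]
Here constants may also depend on $\tau$ and $\gamma$, but not on the solution or on $n,K$. Since $m_n(t)\ge F_t([0,\ep])-2N\ep/\ep_n$, it is enough for \eqref{univ} to prove that, for large $n$, all solutions satisfy
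\[
F_{2\tau}(\{0\})\ge e^{-2c_0\tau}m_n(0)-\gamma.
\]
Suppose that this fails, with $n\ge2$ so large that $\sum_{k\ge n}a_k\le1/2$.

{\bf Step 1.} We have $m_n(0)\ge\gamma$, so $m_{\ep_0}\ge c$ on $[0,\tau]$. Then \eqref{seed} gives $m_k'\ge c\,\ep_k^{3/2}-Cm_k$ there, and hence $m_k(\tau)\ge c\,\ep_k^{3/2}$. On $[\tau,2\tau]$ define
\[
L_k(t)=\log(N/m_k(t))+c_0(2\tau-t).
\]
These functions are nonnegative and non-increasing, and $L_k(\tau)\le Ck$.

Choose $K_0$ with $m_{K_0}(2\tau)<e^{-2c_0\tau}m_n(0)-\gamma$. By Lemma \ref{low}, $m_{K_0}\le m_n-\gamma$ on $[\tau,2\tau]$. So there is $K$ with $\sum_{j=n}^{K-2}\rho_j\ge\gamma/2$ throughout this interval. Let $J=J(t)\le K-2$ be the least index with $\sum_{j=n}^J\rho_j\ge\gamma/2$. Then $F_t([0,\ep_J])\ge m_n-\gamma/2\ge\gamma/2$, so $m_{J-1}\ge\gamma/4$. Therefore
\begin{equation}\label{Lbar}
L_k(t)\le\bar L:=\log(4N/\gamma)+c_0\tau\qquad\text{for }k\le J(t)-1.
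\end{equation}

{\bf Step 2.} Put $d_k=a_k-a_{k+1}$ for $k<K$, and $d_K=a_K$. For $u=(u_n,\dots,u_K)$ with $u_k\ge0$ let
\[
w_j=\sum_{k=j}^K(u_k+d_k)=a_j+\sum_{k=j}^Ku_k,
\]
and define
\[
\cE(t,u)=\sum_{k=n}^K\Big[u_k+(u_k+d_k)L_k+a_k\log\frac1{w_k}\Big]+\sum_{\substack{n\le j\le K-2\\ j\text{ flat}}}\Big[a_jL_{j+2}+\sqrt{a_j}\,(L_{j+2}\wedge\bar L)\Big].
\]
With $U=\sum u_k$ we have $\cE\ge U-\frac12\log(1+U)\ge U/2$. Hence $\cE_*(t)=\min_u\cE(t,u)$ exists, and it is nonnegative and non-increasing. Taking $u=0$, using \eqref{flat} and summing by parts, we get
\begin{equation}\label{E0}
\cE_*(\tau)\le\sum_{k\ge n}a_k\log\frac1{a_k}+C\Big(na_n+\sum_{k\ge n}a_k+\sqrt{a_n}\Big).
\end{equation}
The right side tends to $0$ as $n\to\infty$. Indeed, $a_k$ is monotone and summable, and $a_k\log(1/a_k)\le2a_k\log k+k^{-2}$.

{\bf Step 3.} Fix $t<2\tau$ and a minimizer $u$. The condition $\partial\cE/\partial u_k\ge0$ reads $\sum_{j=n}^ka_j/w_j\le1+L_k(t)$. By \eqref{Lbar} and $a_j\le w_j$,
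\begin{equation}\label{opt}
\sum_{j=n}^{J+2}a_j/w_j\le\bar L+4.
\end{equation}
By \eqref{diss} and \eqref{Lbar}, the right derivative of $\cE(\cdot,u)$ at $t$ is at most $-c\sum_{j=n}^J\rho_j^2/\pi_j$, where
\[
\pi_j=\begin{cases}a_j/w_{j+2},&j\text{ steep},\\ \sqrt{a_j},&j\text{ flat},\ j\le J-3,\\ 1,&j\text{ flat},\ j\ge J-2.\end{cases}
\]
By \eqref{opt}, $a_j\le10^4a_{j+2}$ and \eqref{flat}, we have $\sum_{j=n}^J\pi_j\le C$. So the Cauchy-Schwarz inequality bounds this derivative by $-c(\sum_{j=n}^J\rho_j)^2\le-c$. Since $\cE_*\le\cE(\cdot,u)$ with equality at $t$, we get $\cE_*'\le-c$ a.e. As $\cE_*$ is monotone, it follows that $\cE_*(\tau)\ge c\tau$. This contradicts \eqref{E0} for large $n$, and \eqref{univ} is proved.

{\bf Step 4.} Let $\|F_t-F_{\rm be}\|_1^\circ\to0$. For every $\ep>0$, $F_t$ converges in total variation on $(\ep,\infty)$. By conservation of mass, $F_t([0,\ep])\to F_{\rm be}([0,\ep])$. Since $\tau$ and $\gamma$ in \eqref{univ} are arbitrary, $F_t(\{0\})\to F_{\rm be}(\{0\})$. Hence also $F_t((0,\ep])\to F_{\rm be}((0,\ep])$, which is small with $\ep$. This proves $\|F_t-F_{\rm be}\|_1\to0$.

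Finally, by \cite[Lemma 2.1 and Theorem 2.2]{CL26}, every datum has a solution with $\|F_t-F_{\rm be}\|_1^\circ\to0$ provided $\Phi$ is non-decreasing in each variable and $b_0(1\wedge(r^2+\rho^2)^\eta)\le\Phi\le1$ for some $b_0>0$, $\eta\ge0$. For non-decreasing $\hp\le1/2$ this holds with $\eta=1$.
\end{proof}

\section{Comparison of growth rates and non-condensing data}

Let $\chi(u)=[(u-\frac12)(1-u)]_+^2$ and $X_k=\int\chi(x/\ep_k)\dd F_t$. We shall show that $P_k$, $X_k$ and $m_\xi$, $\xi\le\ep_k$, grow at a common rate $A_k$, up to errors that can be summed over $k$. For $y\le z$ and $\omega(u)=\min\{u,1/u\}^{1/2}$ put
\begin{gather*}
\Gamma_k={\bf1}_{\{y\ge\ep_k\}}\big(W_1^0-W_2^0{\bf1}_{\{\delta\ge\ep_k\}}\big),\qquad \kappa_k=\ld(z\vee\ep_k)\frac{\sqrt{yz}}{z\vee\ep_k},\\
g_k=\omega(y/\ep_k)+\omega(z/\ep_k)+\omega(\delta/\ep_k).
\end{gather*}
Note that $-C\le\Gamma_k\le C\ld_k$ and
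\begin{equation}\label{kap}
\kappa_k\le\ld(z\vee\ep_k)\min\big\{\sqrt{y/z},\sqrt{y/\ep_k}\big\}.
\end{equation}
Extend these three functions symmetrically, and define
\begin{gather*}
A_k=\int\Gamma_k\dd^2F_t,\qquad G_k=\int g_k\dd^2F_t,\qquad D_k=\int_{y,z>\ep_k}\kappa_k\dd^2F_t,\\
\sigma_k=\int_{y,z\ge\ep_k,\ |y-z|<\ep_k}\dd^2F_t,\qquad \vartheta_k=\log(P_k/P_{k+1}).
\end{gather*}
Summing geometric series and telescoping, we have
\begin{equation}\label{sums}
\sum_kG_k\le C,\qquad \sum_{k<K}\vartheta_k\le\log(N/m_K).
\end{equation}

\begin{lemma}\label{rate}
For $k\ge0$ and $0<\xi\le\ep_k$,
\begin{align}
P_k'&\le C\Big(1+\int\kappa_k\dd^2F_t\Big)P_k,\label{R1}\\
P_k'&\le\big(A_k+C+C\ld_kG_k+C\vartheta_kD_k\big)P_k,\label{R2}\\
X_k'&\ge\big(A_k-C-C\ld_kG_k\big)X_k,\label{R3}\\
m_\xi'&\ge\big(A_k-C-C\ld_k(G_k+\sigma_k)\big)m_\xi.\label{R4}
\end{align}
\end{lemma}

\begin{proof}
Write $\ep=\ep_k$. The quadratic terms are covered by \eqref{J}; for $P_k$ we also use $P_k\ge c\sqrt\ep$, which follows from Jensen's inequality. It remains to bound $\cS$ and apply \eqref{sym}. Note that $W_1,W_2,W_3\le C\ld_k$ when $\delta<\ep\le y$, because then $z\le2y$.

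Let $\vp=(1+x/\ep)^{-1/2}$. We claim that $\cS\le C\kappa_k\vp(x)$, which gives \eqref{R1}. For $z\ge\ep$ this follows from \eqref{S1}, \eqref{el} and \eqref{K1}. For $z<\ep$, each $\Delta_i$ that occurs is a second difference bounded by $yz\sup|\vp''|\le yz/\ep^2$. Hence $\cS\le Cz\ld(z)\sqrt{yz}/\ep^2\le C\kappa_k$, and $\vp(x)\ge1/2$.

For \eqref{R2} we show that
\begin{equation}\label{pt}
\cS\le(\Gamma_k+C+C\ld_kg_k)\vp(x)+C\kappa_k{\bf1}_{\{x>\ep\}}\vp(x),
\end{equation}
with $C$ so large that $\Gamma_k+C\ge0$. If $y<\ep$ or $x>\ep$, this follows from the claim and \eqref{kap}. Let $x\le\ep\le y$. The first term of \eqref{S1} is at most $(W_1-W_2+C)\vp(x)$, and the second is nonpositive. If $\delta\ge\ep$, the third is at most $C\ld_k\sqrt{\ep/\delta}$ by \eqref{el}, and the fourth vanishes. If $\delta<\ep$, the third is at most $W_2\vp(x)$ and the fourth is at most $C\ld_k\delta/\ep$. With \eqref{K2} and $\vp(x)\ge1/2$ this proves \eqref{pt}. Since $\int_{x>\ep}\vp\dd F_t\le2(P_k-P_{k+1})\le2\vartheta_kP_k$, we obtain \eqref{R2}.

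Next let $\vp=\chi(x/\ep)$. The function $\chi$ is $C^{1,1}$, and it is convex near the two ends of its support. Hence, for all real $u,v$,
\begin{equation}\label{chi}
\vp(u+v)+\vp(u-v)-2\vp(u)\ge-C(v/\ep)^2\vp(u).
\end{equation}
Suppose $y<\ep$, and write $\cS=(W_1-W_2)\Delta_1+W_2(\Delta_1+\Delta_2)+W_3\Delta_3$. We have $(W_1-W_2)\vp(z+h)\ge0$ by Lemma \ref{ker}. Therefore
\begin{align*}
\cS&\ge-(|W_1-W_2|+W_3)(\vp(x)+\vp(y))-\big(|W_1-W_2|+CW_2y^2/\ep^2\big)\vp(z)\\
&\ge-C\ld_k\big[\omega(z/\ep)(\vp(x)+\vp(y))+\omega(y/\ep)\vp(z)\big].
\end{align*}
Here we used \eqref{K1}, and the fact that $\vp(x)+\vp(y)\ne0$ forces $y\in[\ep/2,\ep]$.

Suppose $y\ge\ep$, so that \eqref{S2} applies. If $\vp(x)=0$, then $\cS\ge0$. So let $x\in[\ep/2,\ep]$. If $\delta\ge\ep$, then $\cS=(W_1-W_2)\vp(x)$. If $\delta<\ep$, then \eqref{chi} gives
\[
\cS\ge\big(W_1-|W_2-W_3|-C(W_2\wedge W_3)\delta^2/\ep^2\big)\vp(x),
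\]
and $1-\iota\le2\delta/\ep$. In each case \eqref{K2} yields $\cS\ge(\Gamma_k-C\ld_kg_k)\vp(x)$. This proves \eqref{R3}.

Finally let $\vp=(1-x/\xi)_+^2$. For $y<\ep$ we have $\cS\ge-C\vp(x)$ by \eqref{S3}. For $y\ge\ep$, \eqref{S2} and \eqref{K2} give
\[
\cS\ge(W_1-W_2)\vp(x)\ge\big(\Gamma_k-C\ld_kg_k-C\ld_k{\bf1}_{\{\delta<\ep\}}\big)\vp(x),
\]
and \eqref{R4} follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thC}(II)]
If $\sum a_k=\infty$, any bounded $f_0$ will do, by Theorem \ref{thA}(III). So assume $\sum a_k<\infty$, which implies $a_k\le C/k$. Take a regular $F_0$ with mass $N$ and energy $E$ such that
\[
F_0([0,x])=\exp(-|\log x|^{1/4})\qquad\text{for all small }x.
\]
Since $F_0([0,\ep_j])\le C2^{k-j}F_0([0,\ep_k])$ for $j\le k$, we have $P_k(0)\le CF_0([0,\ep_k])$. Thus, for $k\ge k_0$,
\begin{equation}\label{dat}
X_k(0)\ge c\,k^{-3/4}P_k(0),\qquad \log(N/m_k(0))\le Ck^{1/4}.
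\end{equation}

Suppose that $F_T(\{0\})>0$ for some solution and some $T$. Constants may now depend on both. Then $P_k(T)\ge c$ for all $k$. Integrating $(\log(P_k/X_k))'$ by means of \eqref{R2} and \eqref{R3}, in which $A_k$ cancels, we get
\[
\log\frac1{X_k(T)}\le\frac34\log k+C+C\int_0^T(\ld_kG_k+\vartheta_kD_k)\dd t .
\]
On the other hand, the inequality $a\log(X/a)\le X$ gives
\[
a_k\log\frac1{X_k(T)}\ge a_k\log\frac1{a_k}-X_k(T)\ge a_k\log k-Ca_k-X_k(T).
\]
We combine the two and sum over $k$. Since $\sum X_k\le N$ and $\sum G_k\le C$,
\begin{equation}\label{fin}
\frac14\sum_{k\ge k_0}a_k\log k\le C+C\int_0^T\sum_{k\ge k_0}a_k\vartheta_kD_k\dd t .
\end{equation}

We estimate the last sum over a block $K\le k<2K$. By \eqref{sums}, \eqref{dat} and Lemma \ref{low}, $\sum_{k<2K}\vartheta_k\le CK^{1/4}$ on $[0,T]$. For $i,j<k$ we have $\kappa_k\le C\sqrt{\ld_i\ld_j}\,10^{-|i-j|}$ on $I_i\times I_j$, and so $D_k\le C(1+\sum_{j<k}\ld_j\rho_j^2)$. Since $a_k\le a_K^{3/4}a_j^{1/4}$ for $j<k$,
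\[
\max_{K\le k<2K}a_kD_k\le CK^{-3/4}\Big(1+\sum_{j<2K}a_j^{1/4}\ld_j\rho_j^2\Big).
\]
By \eqref{diss} and \eqref{dat}, $\int_0^T\ld_j\rho_j^2\dd t\le CK^{1/4}$ for each $j<2K$. The same bound holds for the sum of these integrals over all steep $j<2K$. For the flat indices we use \eqref{flat} with $p=1/4$. Hence the block contributes at most
\[
CK^{1/4}K^{-3/4}K^{1/4}=CK^{-1/4}.
\]
This is summable over $K=2^ik_0$. So \eqref{fin} gives $\sum a_k\log k<\infty$, contrary to $\cI=\infty$.
\end{proof}

\section{Instantaneous condensation}

The datum in Theorem \ref{thB}(II) will consist of widely separated shells. Each shell is absorbed by the mass lying below it, and thereby nearly doubles that mass. In order to use \eqref{R4}, we first have to control the close pairs $\sigma_k$.

\begin{lemma}\label{ac}
Suppose $F_0$ is regular and $x^{3/2}f_0(x)\le N$. Then for $0<\ep\le\ep_0$,
\[
\sup_a\int_{|x-a|\le\ep}x\dd F_t\le C\ep\,e^{C\ld(\ep)t}.
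\]
Consequently $\sigma_k\le Ce^{C\ld_kt}G_k$.
\end{lemma}

\begin{proof}
Fix a smooth $\zeta$ with ${\bf1}_{[-1,1]}\le\zeta\le{\bf1}_{[-2,2]}$. For $a\in{\mathbb R}$ put
\[
\zeta_a(x)=\zeta\Big(\frac{x-a}\ep\Big),\quad \vp(x)=x\zeta_a(x),\quad H(a,t)=\int\vp\dd F_t,\quad V(t)=\sup_aH(a,t).
\]
Then $V\le E$ and $V(0)\le4N\ep$. By \eqref{J}, the quadratic term is at most $C\ep$.

Call a term \emph{admissible} if it is bounded above by $C\ld(\ep)$ times a sum of boundedly many expressions $\ep$ or $u{\bf1}_{\{|u-p|\le2\ep\}}$. Here $u$ is one of $x,y,z$, and $p$ depends only on $a$ and the other two variables. By \eqref{sym}, an admissible term has integral at most $C\ld(\ep)(V+\ep)$.

The first and last terms of \eqref{S1} are admissible. For $z\ge\ep$ this follows from \eqref{K1} and $\vp(x-\delta)\le z\zeta_a(x+y-z)$. For $z<\ep$ they are at most $Cz\ld(z)\le C\ep\ld(\ep)$. Let ${\cal M}$ be the sum of the two middle terms. It vanishes unless $|z-a|\le y+2\ep$, which we now assume.

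Suppose $y+2\ep>a/4$, so that $z\le5(y+2\ep)$. If $y\ge\ep$, then $W_1,W_2\le C\ld(\ep)$ and $\vp(z\pm h)\le2z\zeta_a(z\pm h)$. If $y<\ep$, then $z\le15\ep$ and $|\vp(z\pm h)-\vp(z)|\le Cy$, so ${\cal M}\le Cz\ld(z)\le C\ep\ld(\ep)$. Either way ${\cal M}$ is admissible.

Suppose $y+2\ep\le a/4$. Then $3a/4\le z\le5a/4$, and in particular $z>y+\ep$. Put $\beta(y)=\psi(\sqrt a)^2/\sqrt{ay}$. In Lemma \ref{geo}, the quantities $s$, $|Y-\sqrt a|$ and $|Y_\sharp-\sqrt a|$ are at most $4\sqrt{y+\ep}$. Hence \eqref{mod} gives
\[
|W_i-\beta(y)|\le C\ld(\ep)\sqrt{(y+\ep)/y},\qquad i=1,2.
\]
Moreover $W_ih\le C\ld(\ep)z$, and
\begin{gather*}
\vp(z\pm h)-\vp(z)=z\big(\zeta_a(z\pm h)-\zeta_a(z)\big)\pm h\zeta_a(z\pm h),\\
|\zeta_a(z\pm h)-\zeta_a(z)|\le\frac{Cy}{y+\ep}\big({\bf1}_{\{|z\pm h-a|\le2\ep\}}+{\bf1}_{\{|z-a|\le2\ep\}}\big).
\end{gather*}
So, up to admissible terms, ${\cal M}$ equals $\beta(y)z[\zeta_a(z+h)+\zeta_a(z-h)-2\zeta_a(z)]$. This expression vanishes for $z\le y$, so by \eqref{sym} we may integrate it over all $z$. The result is
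\[
\beta(y)\big[H(a-h)+H(a+h)-2H(a)\big]\le\frac{C_\ep}{\sqrt y}\min\{V-H(a),\,y\}\le C_\ep\sqrt{V-H(a)},
\]
because $H$ is Lipschitz in $a$ with constant $C/\ep$. Altogether,
\[
\partial_tH(a,t)\le C\ld(\ep)(V+\ep)+C_\ep\sqrt{V-H(a,t)},
\]
with $C_\ep$ independent of $a$ and $t$.

Let $U(t)=V(0)+C\ld(\ep)\int_0^t(V+\ep)\dd\tau$. We claim that $V\le U$. If not, then $\bar V=\sup_{t\le T}(V-U-\gamma t)>0$ for some $T,\gamma>0$. Choose $0<\nu<\bar V$ with $C_\ep\sqrt\nu<\gamma$. For each $a$, the function $w=H(a,t)-U-\gamma t$ is absolutely continuous and $w(0)\le0$. Wherever $w>\bar V-\nu$ on $[0,T]$, we have $V-H<\nu$ and hence $w'<0$ a.e. So $w\le\bar V-\nu$ on $[0,T]$ for every $a$, contradicting the definition of $\bar V$. The first assertion now follows from Gronwall's inequality.

For $y\ge\ep$ it gives $F_t([y,y+\ep])\le Ce^{C\ld(\ep)t}\omega(y/\ep)$, and the bound on $\sigma_k$ follows.
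\end{proof}

\begin{lemma}\label{dbl}
Let $\cI=\infty$ and fix $N,E$. For all $\mu,\gamma,\ep^*,\tau^*>0$ there are $0<2\ep'<\ep<\ep^*/2$ and $0<\tau'<\tau<\tau^*$ with the following property. If $F_0$ is as in Lemma \ref{ac} and
\[
F_0([0,\ep'])=F_0([\ep/2,\ep])=\mu,\qquad F_0([0,\ep^*])=2\mu,
\]
then every solution starting from $F_0$ satisfies $m_\xi(\tau)\ge2e^{-\gamma}m_\xi(\tau')$ for all $0<\xi\le2\ep'$.
\end{lemma}

\begin{proof}
Constants $C,C_1$ may depend on $\mu$, but not on $\gamma,\ep^*,\tau^*$. So it suffices to obtain the factor $2e^{-C\gamma}$ for small $\gamma$. Testing with a smooth cutoff, we find $C_*\ge1+\ld(\ep^*/2)$, depending only on $\ep^*,\hp,N,E$, such that
\begin{equation}\label{top}
F_t([0,\ep^*/2])\le2\mu+C_*t.
\end{equation}

{\bf Step 1: parameters.} Choose an integer $p_*\ge1$ with $10^{-p_*}\le\gamma$. With the constant $C_1$ of Step 4, define
\[
s_0=1,\qquad p_i=p_*+\lceil\gamma^{-1}e^{C_1s_i}\rceil,\qquad s_{i+1}=s_i+\gamma^{-2}p_i.
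\]
Let $\bar s,\bar p$ be the values at $i=i_0:=\lceil1/\gamma\rceil$. Choose an integer $d\ge2\bar p$ with $\bar s\,10^{-d/2}\le\gamma$. There are arbitrarily large $k$ with $\ld_{k+d+2}\le2\ld_{k-d}$; otherwise $a_k$ would decay geometrically and $\cI$ would be finite. Take such a $k$ so large that $\ep_{k-d}<\ep^*/2$, and that $\tau=\bar sa_k$ satisfies $\tau<\tau^*$ and $C_*\bar s\tau\le\gamma$. Put
\[
\ep=\ep_k,\qquad\ep'=\ep_{k+d+2}/2,\qquad\tau'=\gamma a_k,\qquad t_i=s_ia_k,\qquad\Sigma=\sum_{|j-k|\le d}\rho_j^2.
\]
All $j$ with $|j-k|\le d$ are steep and satisfy $\ld_k/2\le\ld_j\le2\ld_k$. Also $m_{k+d+2}(0)\ge\mu/4$. So Lemma \ref{low} gives, for $t\le\tau$ and $1\le p\le d$,
\begin{equation}\label{bud}
\int_0^\tau\ld_k\Sigma\dd t\le C,\qquad F_t([0,\ep_{k-p}])\ge m_{k-p}(t)\ge2\mu-C(100^{-p}+\tau).
\end{equation}

{\bf Step 2.} For $k\le l\le k+\bar p$ and $0\le t\le t'\le\tau$ we claim that
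\begin{equation}\label{slow}
\log\frac{P_l(t')}{P_l(t)}\le C\gamma+C\int_t^{t'}\ld_k\Sigma .
\end{equation}
We use \eqref{R1} and \eqref{kap}, and divide the pairs $y\le z$ into four classes. If $y\le\ep_{k+d+1}$, then $\kappa_l\le2\ld_k10^{-d/2}$. If $z>\ep^*/2$, then $\kappa_l\le C_*$. The pairs with $z\in(\ep_{k-d},\ep^*/2]$ contribute at most $C\ld_k(100^{-d}+C_*\tau)$, by \eqref{top} and \eqref{bud}. By Step 1, the time integrals of these three contributions are at most $C\gamma$. The remaining pairs lie in sets $I_i\times I_j$ with $|i-k|,|j-k|\le d$. There $\kappa_l\le C\ld_k10^{-|i-j|}$, so they contribute at most $C\ld_k\Sigma$.

{\bf Step 3.} By \eqref{bud} there is $i<i_0$ with $\int_{t_i}^{t_{i+1}}\ld_k\Sigma\dd t\le C\gamma$. Hence $\Sigma(t)\le C\gamma^2/p_i$ at some $t\in[t_i,t_{i+1}]$. By the Cauchy-Schwarz inequality, the shells with $k-p_*\le j\le k+p_i+p_*$ then carry mass at most $C\gamma$. With \eqref{bud} this gives $F_t([0,\ep_{k+p_i+p_*}])\ge2\mu-C\gamma$, and so $P_{k+p_i}(t)\ge2\mu-C\gamma$. For $k+p_*<l\le k+p_i$ we also have $P_l(0)\le\mu(1+2\gamma)$. Applying \eqref{slow} on $[t_i,t]$ and on $[0,\tau']$, we obtain for all these $l$
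\begin{equation}\label{two}
P_l(t_i)\ge2\mu e^{-C\gamma},\qquad P_l(\tau')\le\mu e^{C\gamma}.
\end{equation}

{\bf Step 4.} Let $\xi\le2\ep'$. We may assume $m_\xi(\tau')>0$. By \eqref{R2}, \eqref{R4}, Lemma \ref{ac} and $D_l\le C\ld_k$, there is $C_1$ such that
\[
\Big(\log\frac{P_l}{m_\xi}\Big)'\le C+C\ld_ke^{C_1\ld_kt}(G_l+\vartheta_l).
\]
This constant comes from Lemma \ref{ac} and $\ld_l\le2\ld_k$ only, so its use in Step 1 is not circular. Sum the last term over $k+p_*<l\le k+p_i$ and integrate over $[0,t_i]$. By \eqref{sums} the result is at most $Ce^{C_1s_i}$. By the choice of $p_i$, the integral is at most $C\gamma$ for one of these $l$. With \eqref{two} we get $m_\xi(t_i)\ge2e^{-C\gamma}m_\xi(\tau')$. Finally $m_\xi(\tau)\ge e^{-c_0\tau}m_\xi(t_i)$, and $\tau\le\gamma$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thB}]
(I) Here $\hp$ is globally Lipschitz, so $\Lambda_0<\infty$ and Theorem \ref{thA}(I) applies.

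(II) By Lemma \ref{low}, it suffices to have a condensate at a sequence of times tending to $0$.

Suppose first that $\cI<\infty$. Let $\ep^{(n)}$ be given by \eqref{univ} for $\tau=1/n$ and $\gamma=e^{-c_0}2^{-n-1}N$. Choose a regular $F_0$ with mass $N$ and energy $E$ such that $F_0([0,\ep^{(n)}])\ge2^{-n}N$ for all $n\ge1$. Then $F_{1/n}(\{0\})>0$ for all $n$.

Now let $\cI=\infty$. For $n=1,2,\dots$ apply Lemma \ref{dbl} with $\mu_n=2^{-n-1}N$ and $\gamma_n=2^{-n}$, and call the resulting numbers $\ep^{(n)},\ep_n',\tau_n,\tau_n'$. We start with $\ep_1^*=E/(2N)$ and $\tau_1^*=1$, and continue with $\ep_{n+1}^*=\ep_n'$ and $\tau_{n+1}^*=\tau_n'/2$.

Let $F_0$ carry the mass $\mu_n$ uniformly on $[\ep^{(n)}/2,\ep^{(n)}]$ for each $n$. Place the remaining mass $N/2$ uniformly on $[R,2R]$, where $R\ge E/N$ is chosen so that the energy is $E$. Then $x^{3/2}f_0\le N$. Since $\sum_{i>n}\mu_i=\mu_n$, the hypotheses of Lemma \ref{dbl} hold for every $n$.

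Fix $n$, and for $K\ge n$ take $\xi=2\ep_K'$. Then $m_\xi(0)\ge\mu_K/4$. Apply Lemma \ref{dbl} on the successive disjoint intervals $[\tau_i',\tau_i]$, $i=K,K-1,\dots,n$, and Lemma \ref{low} on the rest of $[0,\tau_n]$. This gives
\[
m_\xi(\tau_n)\ge e^{-c_0-1}\,2^{K-n+1}\,\frac{\mu_K}4=\frac12e^{-c_0-1}\mu_n .
\]
Letting $K\to\infty$ we conclude that $F_{\tau_n}(\{0\})>0$. Since $\tau_n\to0$, the proof is complete.
\end{proof}

\end{document}
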